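\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, total={6.8in, 10in}]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Exact Casimir force in $\kappa$-deformed space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain the Casimir energy of the $\kappa$-deformed scalar field between two $\delta$-function plates exactly in the deformation parameter $a$, for arbitrary couplings and, in $3+1$ dimensions, arbitrary temperature. Both branches of the fourth order Klein-Gordon operator are retained. The plates couple to the high momentum branch, and as a result the vacuum pressure at large separation $L$ oscillates with period $\pi a/2$ and amplitude proportional to $a^{-3/2}L^{-5/2}$. For impenetrable plates, the pressure averaged over the separation has an expansion in even powers of $a$, which we find to all orders. Its first correction is repulsive, of relative size $3.50\,a^2/L^2$. If the high momentum branch is removed, the pressure is attractive at every separation, coupling and temperature. Neither theory supports the bounds of $10^{-23}$m and $10^{-18}$m on $a$ that were drawn earlier from Casimir measurements.
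\end{abstract}

\section{Introduction}
Most proposals for a quantum theory of gravity contain a fundamental length, and non-commutative geometry is a concrete way of building such a length into space-time. A much studied example is the $\kappa$-deformed space-time \cite{luk,majid}, where
\be\label{comm}
[\hat x_0,\hat x_i]=ia\hat x_i,\qquad [\hat x_i,\hat x_j]=0,\qquad a=\frac1\kappa>0 .
\ee
Field theories on this space-time have modified dispersion relations and contain derivatives of all orders.

The Casimir effect \cite{milton} is a natural testing ground for these theories. It needs only the spectrum of the free field in the presence of boundaries, and it has been measured for parallel plates at separations $L$ of about a micrometer \cite{bressi}.

In \cite{bj}, the Casimir energy of parallel plates was calculated perturbatively in $a$, by summing zero-point energies with the dispersion relation
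\be\label{disp}
|\vec p\,|=\frac2a\sinh\frac{a\omega}{2}.
\ee
This sum was evaluated without expanding in $a$ in \cite{cfm1,cfm2} (see also \cite{nam}). These results are for perfect mirrors at zero temperature. The leading correction is attractive and scales as $a^2L^{-5}$ in the energy.

In \cite{hpr}, Harikumar, Panja and Rajagopal started instead from the quadratic Casimir operator of the undeformed $\kappa$-Poincar\'e algebra, and introduced the plates as $\delta$-function potentials. Working to order $a^2$, they reported attractive corrections to the pressure proportional to $aL^{-4}$, $a^2L^{-4}$ and $a^2L^{-6}$, and the bound $a<10^{-23}$m. Plates of this type in a weak gravitational field were later treated to first order in $a$ \cite{fall}. In \cite{pr}, the free Lagrangian of \cite{hpr} was studied at finite temperature, to order $a^2$ and with Dirichlet modes. The zero temperature correction found there agrees with the sum over Eq.(\ref{disp}), and the bound $a\leq10^{-18}$m was inferred from it.

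The Klein-Gordon operator of \cite{hpr,pr} is of fourth order in the space derivatives, and has a second branch of solutions besides Eq.(\ref{disp}). This is the high momentum mode of Kim, Rim and Yee. They found that it spoils the commutative limit of black body radiation \cite{kyr}, and therefore left it out of the Casimir energy of a spherical shell \cite{kry}. An expansion in $a$ does not see this branch. But a $\delta$-function contains all momenta, so the plates couple the two branches. To our knowledge the model of \cite{hpr} has not been solved with this coupling included.

Related effects are known in other systems. For non-local fields, the Casimir force is sensitive to the way the plates are modelled \cite{sar}. Zero modes at finite momentum strongly modify the thermal Casimir force in Brazovskii models \cite{dmp}, and they produce an oscillating Casimir energy in dense fermionic matter \cite{fns}.

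In this paper, we solve the model of \cite{hpr} without expanding in $a$. We use the standard determinant form of the interaction energy \cite{milton,kk}. The result, Eq.(\ref{exact}), is a single integral of an elementary function, valid for all separations and couplings. At zero temperature in $3+1$ dimensions, we show that as $L\to\infty$ the pressure is
\be\label{i1}
P=\frac{3}{2(2\pi a)^{3/2}L^{5/2}}\Big[\sin\Big(\frac{4L}{a}-\frac{5\pi}{4}\Big)+O\big(\sqrt{a/L}\,\big)\Big].
\ee
Thus it changes sign infinitely often, and is not a small perturbation of the commutative pressure. The commutative result is recovered on averaging over the separation. For strong coupling the mean pressure is
\be\label{i2}
\bar P=-\frac{\pi^2}{480L^4}+\frac{5a^2}{128\pi^2L^6}\Big[12\zeta(4)+6\zeta(5)-\zeta(6)\Big]+O\Big(\frac{a^4}{L^8}\Big).
\ee
The term with $\zeta(6)$ is the known correction due to Eq.(\ref{disp}). The other two terms are new, and they reverse its sign. We also solve the theory without the high momentum branch, which extends \cite{cfm1,cfm2} to finite coupling and temperature, and \cite{pr} to all orders in $a$.

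The paper is arranged as follows. Sec.2 gives the Lagrangian and its Green's function. In Sec.3 we derive the exact energy, and from it the oscillating force, the mean force and the thermal pressure. We then re-examine the bound on $a$. We conclude in Sec.4. The estimates used in Sec.3 are proved in the appendix. We set $\hbar=c=k_B=1$ and use the signature $(-,+,+,+)$. Negative force means attraction.

\section{$\kappa$-deformed Lagrangian for scalar field}
In the approach of \cite{ms}, the coordinates in Eq.(\ref{comm}) are realised through commuting coordinates and their derivatives, with $\hat x_i=x_i\varphi(A)$ and $A=ia\partial_0$. As in \cite{hpr,pr}, we take $\varphi=e^{-A/2}$. The quadratic Casimir operator formed from the Dirac derivatives $D_\mu$ is then
\be
D_\mu D^\mu=\Box\Big(1+\frac{a^2}{4}\Box\Big),\qquad \Box=\nabla^2+\frac{4}{a^2}\sinh^2\frac A2 .
\ee
With plates at $z_1=0$ and $z_2=L$, the Lagrangian in $d+1$ dimensions, $d=1$ or $3$, is
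\be\label{lag}
\mathcal L=\frac12\phi D_\mu D^\mu\phi-\frac12V\phi^2,\qquad V=\sigma_1\delta(z)+\sigma_2\delta(z-L).
\ee
The couplings $0<\sigma_j\le\infty$ are the $\lambda/L$ and $\lambda'/L$ of \cite{hpr}, and are held fixed when $L$ is varied. The relative sign makes the potentials repulsive, as in the Green's functions used there. The strong coupling limit $\sigma_j=\infty$ imposes $\phi=0$ on the plates.

Consider a mode with frequency $\omega$, momentum $p$ along $z$ and transverse momentum $\vec k$ (absent for $d=1$). We define
\be
M=\frac2a,\qquad \ell=ML,\qquad s=M^2\sinh^2\frac{\omega}{M},\qquad q^2=k^2-s .
\ee
On this mode, $-D_\mu D^\mu$ acts as multiplication by
\be\label{K}
K=(p^2+q^2)\Big(1-\frac{p^2+q^2}{M^2}\Big),\qquad \frac1K=\frac{1}{p^2+q^2}-\frac{1}{p^2+q^2-M^2}.
\ee
The first pole gives Eq.(\ref{disp}). The second gives the high momentum branch $|\vec p\,|=M\cosh(\omega/M)$. It has a residue of the opposite sign, and its frequency is imaginary for $|\vec p\,|<M$.

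The reduced Green's function without plates is
\be\label{g}
g(z)=\int\frac{dp}{2\pi}\frac{e^{ipz}}{K}=\frac{e^{-q|z|}}{2q}-\frac{e^{-Q|z|}}{2Q},\qquad Q^2=q^2-M^2,
\ee
where $q$ and $Q$ have positive real parts for non-real $s$. Note that for $q\ll M$ the second term is of size $a$ and oscillates without decaying. Expanding the second fraction of Eq.(\ref{K}) in $a$ gives only polynomials in $p$, and so loses this term for $z\neq0$.

The plates enter through the $2\times2$ matrix $\mathcal G$ and the ratio $\Delta$, given by
\be\label{G}
\mathcal G_{ij}=\frac{\delta_{ij}}{\sigma_i}+g(z_i-z_j),\qquad \Delta=\frac{\det\mathcal G}{\mathcal G_{11}\mathcal G_{22}} .
\ee

\section{$\kappa$-deformed Casimir effect}
In this section we first express the sum over modes in terms of $\Delta$. We then use this expression to find the force in $1+1$ and $3+1$ dimensions. For $d=3$, energies and forces are per unit area.

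\subsection{Modified vacuum energy}
We place the system in a periodic box and retain $n_0$ plane waves along $z$. At fixed $\vec k$, the operator $K+V$ is a matrix quadratic in $s$, and
\be\label{roots}
\det(K+V)=(-M^{-2})^{n_0}\prod_{j=1}^{2n_0}(s-s_j).
\ee
To each root we assign a frequency $\omega_j$ with $\re\omega_j\ge0$ and $|\im\omega_j|\le\pi/a$. We define the vacuum energy and the free energy at temperature $T$ by
\be\label{def}
E=\frac12\sum_j\re\omega_j,\qquad \mathcal F=T\sum_j\ln\Big|2\sinh\frac{\omega_j}{2T}\Big| .
\ee
For real frequencies these are the usual expressions, and the first was derived for the $\kappa$-deformed field in \cite{cfm2}. Since the second branch has unstable modes, we have taken the real part, as is customary for the one-loop energy of an unstable vacuum \cite{ww}.

The function $\omega(s)$ maps the plane cut along $s\le0$ onto the half strip $\re\omega>0$, $|\im\omega|<\pi/a$. On the cut plane we define
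\be
H(s)=\frac\omega2+T\ln\big(1-e^{-\omega/T}\big),\qquad N_T(\xi)=\frac2\pi\im H(-\xi^2+i0),
\ee
so that $\mathcal F=\sum_j\re H(s_j)$. On the upper side of the cut, $\omega=iM\arcsin(\xi/M)$ for $\xi<M$, and $\omega=Mt+i\pi/a$ for $\xi=M\cosh t$. Hence
\be\label{NT}
N_T(\xi)=\begin{cases}T\Big(1+2\Big\lfloor\dfrac{M\arcsin(\xi/M)}{2\pi T}\Big\rfloor\Big), & 0<\xi<M,\\[3mm]
\dfrac1a+\dfrac{2T}{\pi}\arg\big(1-e^{-Mt/T}e^{-i\pi/(aT)}\big), & \xi=M\cosh t>M,\end{cases}
\ee
and we put $N_T=0$ for $\xi<0$. At $T=0$, the two lines become $(M/\pi)\arcsin(\xi/M)$ and $1/a$. Now
\be\label{rep}
H(s)=\frac12\int\ln(s+\xi^2)\,dN_T(\xi)+\text{constant}.
\ee
This holds because the imaginary parts of the two sides are bounded harmonic functions in the upper half plane, with the same boundary values.

Using Eq.(\ref{rep}) and Eq.(\ref{roots}), the sum over modes becomes $\frac12\int\ln|\det(K+V)|\,dN_T$, evaluated at $s=-\xi^2$, plus a constant independent of $V$. To get the interaction energy, we subtract the results for the two single plates and add that for the empty box. Since $V$ has rank two, $\det(K+V)/\det K=\sigma_1\sigma_2\det\mathcal G$. For a single plate this ratio is $\sigma_j\mathcal G_{jj}$. Thus the interaction is
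\be\label{int}
\frac12\int\ln|\Delta(q)|\,dN_T(\xi),\qquad q^2=\xi^2+k^2 .
\ee
We define the infinite system by removing the cutoff and the box at fixed $q$. For $q<M$ we use Eq.(\ref{g}) at $s+i0$. The choice $s-i0$ gives the same $|\Delta|$, and so does an average over the length of the box (Appendix A).

For $d=3$ we use $\int d^2k/(2\pi)^2=\frac{1}{2\pi}\int_\xi^\infty q\,dq$ and interchange the integrations. We obtain
\be\label{exact}
E_1=\frac{1}{2\pi}\int_0^M\frac{\ln|\Delta(q)|}{\sqrt{1-q^2/M^2}}\,dq,\qquad
\mathcal F_3=\frac1{4\pi}\int_0^\infty q\,N_T(q)\ln|\Delta(q)|\,dq .
\ee
To write $\Delta$ explicitly, we set $q=M\sin\theta$ and $Q=-iM\cos\theta$. As $q$ increases from $0$ to $\infty$, $\theta$ runs from $0$ to $\pi/2$ and then along $\theta=\pi/2-it$, $t>0$. We call this half line the edge. From Eq.(\ref{g}) and Eq.(\ref{G}),
\be\label{R}
\Delta=1-R,\qquad R=\frac{(X+Y)^2}{b_1b_2},\qquad b_j=1+\frac{2M}{\sigma_j}\sin\theta-i\tan\theta,
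\ee
where
\be
X=e^{-\ell\sin\theta},\qquad Y=-iZ\tan\theta,\qquad Z=e^{i\ell\cos\theta}.
\ee
Here $X$ and $Y$ describe propagation between the plates on the first and second branch, respectively. The function $\Delta$ is meromorphic in $\theta$ and tends to $1$ exponentially as $q\to\infty$. Its zeros and poles give only logarithmic singularities. Hence the integrals in Eq.(\ref{exact}) converge for all $a$, $L$, $\sigma_j$ and $T$.

\subsection{$\kappa$-deformed Casimir force and energy}
We now set $T=0$ and define
\be
\rho_1(\theta)=\frac{M}{2\pi},\qquad \rho_3(\theta)=\frac{M^3}{8\pi^2}\,\theta\sin2\theta,\qquad c_d=(2\pi)^{-(d+1)/2}.
\ee
Note that $\rho_d\simeq c_dM^d\theta^{d-1}$ for small $\theta$. In terms of $\theta$, Eq.(\ref{exact}) reads
\be\label{T0}
E_1=\int_0^{\pi/2}\rho_1\ln|\Delta|\,d\theta,\qquad
E_3=\int_0^{\pi/2}\rho_3\ln|\Delta|\,d\theta+\frac{M^3}{16\pi}\int_0^\infty\sinh2t\,\ln|\Delta|\,dt .
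\ee
For large $\ell$ we move the path into the complex plane. Write $\theta=u-iv$. Let $\mathcal C$ be the path that runs along $v=u$ from $0$ to $u=\pi/4$, and then along $u=\pi/4$ to $v=\infty$. We need three properties, which are proved in Appendices B and C.
\begin{enumerate}
\item[(i)] Let $h=(|X|+|Y|)/|b_1b_2|^{1/2}$, so that $|R|\le h^2$. For $\ell\ge120$ and all couplings,
\be\label{h}
\begin{aligned}
h&\le1-\tfrac14\min(1,\ell u) &&\text{for } 0\le v\le u\le\pi/4,\\
h&\le e^{-\frac12\ell\sinh v} &&\text{for } u=\pi/4,\ v\ge\pi/4 .
\end{aligned}
\ee
\item[(ii)] $\Delta$ has no zeros or poles for $\pi/4\le u<\pi/2$, $v>0$.
\item[(iii)] On the edge, $\Delta$ is real. It has one pole for each finite $\sigma_j$, and at most as many zeros as poles.
\end{enumerate}
From now on we assume $\ell\geq120$. By (i) and (ii), $\ln\Delta$ is analytic between the original path and $\mathcal C$. We take the branch that vanishes as $v\to\infty$, which is the principal branch on $\mathcal C$.

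When we come up the edge on its left side, the phase of $\Delta$ changes by $-\pi$ at each zero and by $\pi$ at each pole. Hence $\im\ln\Delta=-\pi\nu(t)$, where $\nu(t)$ is the number of zeros minus the number of poles beyond $t$. On the edge we therefore have
\be
\begin{aligned}
\re(\rho_1\ln\Delta\,d\theta)&=-\frac M2\,\nu(t)\,dt,\\
\re(\rho_3\ln\Delta\,d\theta)&=\frac{M^3}{8\pi^2}\sinh2t\,\Big(\frac\pi2\ln|\Delta|-\pi t\,\nu(t)\Big)dt .
\end{aligned}
\ee
Comparing with Eq.(\ref{T0}) and using Cauchy's theorem, we get
\be\label{split}
E_d=\re\int_{\mathcal C}\rho_d\ln(1-R)\,d\theta+E_d^{\rm edge},\qquad
E_d^{\rm edge}=\sum_{\rm zeros}J_d(t)-\sum_{\rm poles}J_d(t),
\ee
where $J_1(t)=Mt/2$ and $J_3(t)=\frac{M^3}{8\pi}\int_0^tt'\sinh2t'\,dt'$.

The edge term is the energy of modes with $|\im\omega|=\pi/a$ that are bound to the plates. By (iii), it vanishes identically for strong coupling. For fixed $a$ and $\sigma_j$, it decays exponentially as $L\to\infty$, together with its derivative (Appendix C). It need not be small when $\sigma_jL$ is of order one, so we keep it as a separate term.

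Next we calculate the force $F_d=-\partial E_d/\partial L$ as $L\to\infty$, at fixed $a$ and $\sigma_j$. Since $\partial_\ell X=-X\sin\theta$ and $\partial_\ell Y=Z\sin\theta$,
\be\label{force}
F_d=2M\re\int_{\mathcal C}\frac{\rho_d\sin\theta}{b_1b_2}\Big[YZ+\frac{X(Z-X-Y)+YZR}{1-R}\Big]d\theta-\frac{\partial E_d^{\rm edge}}{\partial L}.
\ee
The last term and the vertical part of $\mathcal C$ are exponentially small. Below, $C$ denotes a constant independent of $\ell$. On the segment $\theta=(1-i)u$, the factor $1/(b_1b_2)$ is bounded, and
\be
|X|\le e^{-0.9\ell u},\qquad |Z|\le e^{-0.9\ell u^2},\qquad |Y|\le Cu|Z|,\qquad |R|\le C(|X|^2+u^2).
\ee
Also, $|1-R|\ge\frac14\min(1,\ell u)$ by Eq.(\ref{h}). Thus the second term in the bracket contributes at most
\be
CM^{d+1}\int_0^\infty u^d\big(e^{-0.9\ell u}+u^3e^{-1.8\ell u^2}\big)\Big(1+\frac1{\ell u}\Big)du=O\big(M^{d+1}\ell^{-(d+3)/2}\big).
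\ee
For the first term we have
\be
\frac{\rho_d\sin\theta}{b_1b_2}\,YZ=-ic_dM^d\theta^{d+1}e^{2i\ell-i\ell\theta^2}+O\big(M^du^{d+1}(u+\ell u^4)e^{-1.8\ell u^2}\big),
\ee
and the error again contributes $O(M^{d+1}\ell^{-(d+3)/2})$. The remaining integral is Gaussian, and along the full ray it is $\int\theta^{d+1}e^{-i\ell\theta^2}d\theta=\frac12\Gamma(\frac d2+1)(i\ell)^{-d/2-1}$. Restoring $a$, we obtain for $d=1$ and $d=3$
\be\label{osc}
F_d=\frac{d}{2(2\pi a)^{d/2}L^{d/2+1}}\Big[\sin\Big(\frac{4L}{a}-\frac{(d+2)\pi}{4}\Big)+O\big(\sqrt{a/L}\,\big)\Big].
\ee
The leading term is independent of the couplings, though the error term is not. For $d=3$ this is Eq.(\ref{i1}).

The period $\pi a/2$ is half the wavelength of the second branch at zero frequency. The amplitude exceeds the commutative force by a factor of order $(L/a)^{d/2}$. For strong coupling, the error term depends only on $a/L$. Hence in this case the force at fixed $L$ has no limit as $a\to0$.

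\subsection{Mean Casimir force}
A measurement that does not resolve the length $a$ gives an average over separations. Let $\chi$ be a smooth function supported in $(0,1)$ with unit integral, and define
\be
\langle F\rangle(L)=\int_0^1\chi(x)F(L+wx)\,dx ,
\ee
where $w$ is the width of the average.

We expand $\ln(1-R)$ in Eq.(\ref{split}) in powers of $X$ and $Y$. By Eq.(\ref{h}) this series converges absolutely, and the sum of the moduli of its terms is at most $-\ln(1-h^2)$. The terms free of $Y$ add up to
\be\label{mean}
\bar E_d=\re\int_{\mathcal C}\rho_d\ln\Big(1-\frac{X^2}{b_1b_2}\Big)d\theta .
\ee
Every other term depends on $L$ through $X^jY^m\propto e^{ML\tau}$, with $m\ge1$ and $\tau=-j\sin\theta+im\cos\theta$. On $\mathcal C$ we have $\re\tau\le0$ and $\im\tau\ge m\cos u\ge1/\sqrt2$. Integrating by parts $n$ times in $x$ gives
\be
\big|\langle\partial_Le^{ML\tau}\rangle\big|\le C_nM(Mw)^{-n}\,|e^{ML\tau}| ,
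\ee
where $C_n$ depends only on $n$ and $\chi$. By Eq.(\ref{h}), $\int_{\mathcal C}|\rho_d\ln(1-h^2)\,d\theta|\le CM^d$. Summing over all the terms, and writing $\bar F_d=-\partial_L\bar E_d$, we get
\be\label{avg}
\langle F_d\rangle=\langle\bar F_d\rangle-\langle\partial_LE_d^{\rm edge}\rangle+O\big(a^{-d-1}(a/w)^n\big)
\ee
for every $n$, uniformly in the couplings. If $w$ is any fixed fraction of $L$, the error is smaller than every power of $a/L$. We therefore call $\bar F_d$ the mean force. Note that the second branch is still present in it, through the term $-i\tan\theta$ in $b_j$.

We now expand Eq.(\ref{mean}) in $\epsilon=1/\ell=a/2L$. By Eq.(\ref{h}), we may replace $\mathcal C$ by a path that follows the real axis up to $\sin\theta=1/32$, descends vertically to $\mathcal C$ and then follows it. The part off the real axis is exponentially small in $\ell$. On the real part we use $y=qL\le\ell/32$, and have
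\be
\rho_d\,d\theta=\frac{c_d}{L^d}\,y^{d-1}f_d(\epsilon y)\,dy,\qquad X^2=e^{-2y},\qquad b_j=1+\frac{2y}{\sigma_jL}-i\eta ,
\ee
where
\be
f_1(x)=\frac{1}{\sqrt{1-x^2}},\qquad f_3(x)=\frac{\arcsin x}{x},\qquad \eta=\frac{\epsilon y}{\sqrt{1-\epsilon^2y^2}} .
\ee
For complex $\epsilon$ with $|\epsilon|\le1/[8(1+y)]$, we have $|\eta|\le y/[4(1+y)]$. Then $|b_j|\ge1-|\eta|\ge e^{-y/2}$, and so $|X^2/(b_1b_2)|\le e^{-y}$. The integrand is thus analytic in this disc, and the actual value of $\epsilon$ lies within half its radius.

By Cauchy's estimate, the Taylor remainder of order $n$ is at most
\be
C_nL^{-d}\epsilon^n(1+y)^ny^{d-1}\,|\ln(1-e^{-y})| ,
\ee
which is integrable. For the force, the logarithm is replaced by $2y/[L(e^y-1)]$. Hence $\bar E_d$ and $\bar F_d$ have asymptotic expansions in $a/L$ to all orders, uniformly in the couplings. Changing the sign of $\epsilon$ conjugates the integrand, so only even powers survive in the real part.

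To find the first correction, we define
\be
r_j=\frac{\sigma_j}{\sigma_j+2q},\qquad W=r_1r_2e^{-2qL}.
\ee
Then
\be
\frac{X^2}{b_1b_2}=W\exp\Big[i\eta(r_1+r_2)-\frac{\eta^2}{2}(r_1^2+r_2^2)+O(\eta^3)\Big].
\ee
Using $\eta\simeq aq/2$ and $f_d\simeq1+a^2q^2/(8d)$, we get
\be\label{a2}
\begin{aligned}
\bar E_d={}&c_d\int_0^\infty q^{d-1}\ln(1-W)\,dq\\
&+\frac{c_da^2}{8}\int_0^\infty q^{d+1}\Big[\frac{\ln(1-W)}{d}+\frac{(r_1^2+r_2^2)W}{1-W}+\frac{(r_1+r_2)^2W}{(1-W)^2}\Big]dq+O\Big(\frac{a^4}{L^{d+4}}\Big).
\end{aligned}
\ee
The first line is the commutative energy. In the second line, the first term is negative and comes from Eq.(\ref{disp}). The other two are positive and come from the high momentum branch.

For strong coupling all the coefficients can be evaluated. In this case $1/b_j=e^{i\theta}\cos\theta$. We define $p_m(n)$ by
\be
f_d(x)\,(1-x^2)^n\cos(2n\arcsin x)=\sum_{m\ge0}p_m(n)\,x^{2m}.
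\ee
Each $p_m$ is a polynomial of degree $2m$ with rational coefficients, the first two being $p_0=1$ and $p_1=\frac1{2d}-n-2n^2$. Expanding the logarithm and integrating over $y$, we obtain the full asymptotic series
\be\label{all}
\bar E_d\sim-\frac{c_d}{L^d}\sum_{m\ge0}(2m+d-1)!\,\Big(\frac{a}{2L}\Big)^{2m}\sum_{n\ge1}\frac{p_m(n)}{n\,(2n)^{2m+d}} .
\ee
Thus the coefficient of $a^{2m}/L^{2m+d}$ is $c_d$ times a rational combination of $\zeta(d+1),\dots,\zeta(d+2m+1)$. The leading terms are
\begin{align}
\bar E_1&=-\frac{\pi}{24L}+\frac{a^2}{64\pi L^3}\Big[4\zeta(2)+2\zeta(3)-\zeta(4)\Big]+O\Big(\frac{a^4}{L^5}\Big),\label{e1}\\
\bar E_3&=-\frac{\pi^2}{1440L^3}+\frac{a^2}{128\pi^2L^5}\Big[12\zeta(4)+6\zeta(5)-\zeta(6)\Big]+O\Big(\frac{a^4}{L^7}\Big).\label{e3}
\end{align}
Both corrections are repulsive. The derivative of Eq.(\ref{e3}) gives Eq.(\ref{i2}).

\subsection{Thermal pressure without the high momentum branch}
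One may prefer to exclude the second branch, as in \cite{kry}. This is done by replacing $D_\mu D^\mu$ by $\Box$ in Eq.(\ref{lag}). The determinant in Eq.(\ref{roots}) then has degree $n_0$, and the rest of the derivation of Eq.(\ref{exact}) is unchanged. Now $g(z)=e^{-q|z|}/2q$ and $\Delta=1-W$. The exact pressure in $3+1$ dimensions is
\be\label{PT}
P_\Box=-\frac{1}{2\pi}\int_0^\infty q^2N_T(q)\,\frac{W}{1-W}\,dq .
\ee
The function $N_T$ in Eq.(\ref{NT}) is positive. This is evident for $q<M$ and for $T=0$. For $q>M$, suppose first that $aT<1$. Since the argument in Eq.(\ref{NT}) lies between $-\pi/2$ and $\pi/2$, we have $N_T>1/a-T>0$. If instead $aT\ge1$, then $0<\pi/(aT)\le\pi$ and this argument is non-negative. As $0<W<1$, the pressure is attractive for all $a$, $L$, $\sigma_j$ and $T$.

For $T>0$ and $q<M$, the function $N_T$ jumps at the points
\be
\xi_n=\frac2a\sin(\pi naT),\qquad 0\le n<\frac{1}{2aT}.
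\ee
Its last value below $M$ and all its values above $M$ lie within $T$ of $1/a$. Hence
\be\label{lif}
P_\Box=-\frac T\pi\sideset{}{'}\sum_{0\le n<1/(2aT)}\int_{\xi_n}^\infty\frac{q^2W}{1-W}\,dq+\mathcal R,\qquad
|\mathcal R|\le\frac T\pi\int_{2/a}^\infty\frac{q^2\,dq}{e^{2qL}-1},
\ee
where the prime halves the term $n=0$. Up to a remainder exponentially small in $L/a$, this is the Lifshitz formula with finitely many Matsubara terms and with $2\pi nT$ replaced by $\xi_n$. The classical term $n=0$ is not deformed. Each of the other terms is more attractive than its commutative counterpart, because $\xi_n<2\pi nT$.

As a check, take $T=0$ and strong coupling. Expanding the logarithm in Eq.(\ref{int}) and integrating over $\vec k$ gives
\be
E_\Box=-\frac{1}{8\pi^2L^3}\sum_{n\ge1}\frac1{n^2}\int_0^\ell\Big(y+\frac1{2n}\Big)\frac{e^{-2ny}}{\sqrt{1-y^2/\ell^2}}\,dy .
\ee
This is half of the electromagnetic result of \cite{cfm1,cfm2}, as it should be. Its expansion is Eq.(\ref{e3}) with only the $\zeta(6)$ term in the bracket. That term equals $-\pi^4a^2/(120960L^5)$, in agreement with \cite{pr}.

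\subsection{Bound on $\kappa$-deformation parameter $a$}
At zero temperature and strong coupling, the two theories give
\be\label{rel}
\bar P\simeq-\frac{\pi^2}{480L^4}\Big(1-3.50\,\frac{a^2}{L^2}\Big),\qquad
P_\Box\simeq-\frac{\pi^2}{480L^4}\Big(1+0.196\,\frac{a^2}{L^2}\Big).
\ee
Neither contains the factor $(1+a\alpha)^2$ found in \cite{hpr}. There the constant $\alpha$ multiplies a first order solution which is equal to the zeroth order solution. It therefore only rescales the field, whose normalisation is already fixed by the source term in the equation for the Green's function. The bound $a<10^{-23}$m was obtained after assigning a numerical value to $\alpha$. The coefficient of $a^2L^{-6}$ given in \cite{hpr} also agrees with neither theory. It is seven times the coefficient in $P_\Box$.

For $a=10^{-18}$m and $L=1\,\mu$m, the relative corrections in Eq.(\ref{rel}) are below $10^{-23}$. Hence the bound of \cite{pr}, which is based on a measurement with $15\%$ accuracy, does not follow either.

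To see what such experiments can constrain, we take the figures used in \cite{hpr}, namely an accuracy of $1\%$ at $L=10\,\mu$m. Then Eq.(\ref{rel}) gives
\be
a\lesssim5\times10^{-7}\,\text{m}\ \ \text{(both branches)},\qquad a\lesssim2\times10^{-6}\,\text{m}\ \ \text{(first branch only)}.
\ee
These are only order of magnitude estimates, since they apply the leading correction for ideal scalar plates at zero temperature to real mirrors.

\section{Conclusions}
We have obtained the Casimir interaction of two $\delta$-function plates in $\kappa$-deformed space-time without expanding in the deformation parameter. With the full Klein-Gordon operator, the force at large separation oscillates as in Eq.(\ref{osc}). For impenetrable plates, the commutative limit exists only after averaging over the separation. The mean force has the expansion following from Eq.(\ref{all}), and its leading correction is repulsive. This should be contrasted with the attractive corrections in \cite{bj,cfm1,hpr,pr}. In $3+1$ dimensions it is also about eighteen times larger than the correction due to the dispersion relation alone. Thus the high momentum branch changes the force at order $a^2$, even though its real modes begin only at momentum $2/a$.

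Without this branch, the pressure is given by Eq.(\ref{PT}) and is always attractive. The sign of the leading correction therefore distinguishes the two theories. In both it is of relative order $a^2/L^2$, so the present analysis weakens the published bounds on $a$ by many orders of magnitude.

The results for the full operator refer to infinitely thin plates and to the definition in Eq.(\ref{def}). They give the real part of the one-loop energy of a theory that has unstable modes. We have not studied the decay of this vacuum, or other ways of quantising the second branch. It would be of interest to extend the calculation to plates of finite thickness, to other realisations $\varphi$ and to the electromagnetic field.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A. Average over the length of the box}
Let the periodic box have length $\Lambda$, and let the cutoff be removed. For $q>M$ its Green's function tends to Eq.(\ref{g}) as $\Lambda\to\infty$. For $0<q<M$ and $0\le z\le L$, it is
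\be
g_\Lambda(z)=\frac{e^{-qz}}{2q}+\frac{\sin\mu z+x\cos\mu z}{2\mu},\qquad \mu=\sqrt{M^2-q^2},\qquad x=\cot\frac{\mu\Lambda}{2},
\ee
up to terms that vanish exponentially with $\Lambda$, which we drop.

Thus $\mathcal G=\mathcal G^{(0)}+x\,\mathcal G^{(1)}$, where both matrices are real and symmetric. The matrix $\mathcal G^{(1)}$ is positive definite unless $\sin\mu L=0$, which happens only at isolated values of $q$. Hence $\det\mathcal G$, $\mathcal G_{11}$ and $\mathcal G_{22}$ are polynomials in $x$ with real roots only. The mean over one period in $\Lambda$ is an integral over $x$ with the weight $1/[\pi(1+x^2)]$. For a real root $x_0$,
\be
\int_{-\infty}^{\infty}\frac{\ln|x-x_0|}{\pi(1+x^2)}\,dx=\ln|-i-x_0| .
\ee
So the mean of $\ln|\Delta|$ is its value at $x=-i$. At this value, $g_\Lambda$ is Eq.(\ref{g}) with $Q=-i\mu$.

\subsection*{B. Proof of Eq.(\ref{h})}
For $\theta=u-iv$ with $0\le u\le\pi/4$ and $v\ge0$, we write
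\be
b_j\cos\theta=e^{-i\theta}\Big(1+\frac{M}{\sigma_j}e^{i\theta}\sin2\theta\Big).
\ee
Here $\arg\sin2\theta\in[-\pi/2,0]$ and $\arg e^{i\theta}=u$. So the term added to $1$ has a non-negative real part, and $|b_j\cos\theta|\ge e^{-v}$. It follows that $h\le h_1+h_2$, where
\be
h_1=e^v|\cos\theta|\,e^{-\ell\sin u\cosh v},\qquad h_2=e^v|\sin\theta|\,e^{-\ell\sin u\sinh v}.
\ee
We use $|\cos\theta|\le e^v$, $|\sin\theta|\le\min(e^v,\sin u+\sinh v)$ and $\sin u\ge0.9u$. Let $\ell\ge120$.

In the triangle $v\le u$, we have $h_1\le e^{-0.8\ell u}\le1-0.55\min(1,\ell u)$. If $u\le0.1$, then $h_2\le2.3u\le0.23\min(1,\ell u)$, which gives the first bound. If $u\ge0.1$, then $h_1\le e^{-9.6}$ and
\be
h_2\le\sin u\,\exp\Big[\Big(1+\frac1{\sin u}-\ell\sin u\Big)\sinh v\Big]\le\frac1{\sqrt2}.
\ee
Hence $h<3/4$, and the first bound holds here too. Finally, for $u=\pi/4$ and $v\ge\pi/4$,
\be
h\le2e^{2v}e^{-\ell\sinh v/\sqrt2}\le e^{-\frac12\ell\sinh v}.
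\ee

\subsection*{C. Zeros and poles of $\Delta$}
For any vector $\beta=(\beta_1,\beta_2)$, Eq.(\ref{g}) and Eq.(\ref{G}) give
\be\label{form}
\beta^\dagger\mathcal G\beta=\sum_j\frac{|\beta_j|^2}{\sigma_j}+\int\frac{dp}{2\pi}\,\frac{|\beta_1+\beta_2e^{ipL}|^2}{K}.
\ee
From Eq.(\ref{K}),
\be
\im K=\im(q^2)\Big[1-\frac{2(p^2+\re q^2)}{M^2}\Big].
\ee
Since $q^2=\frac12M^2(1-\cos2\theta)$, the region $\pi/4\le u<\pi/2$, $v>0$ has $\im q^2<0$ and $\re q^2\ge M^2/2$. Thus $\im K>0$ for $p\neq0$, and $\im(\beta^\dagger\mathcal G\beta)<0$ for every $\beta\ne0$. Hence $\det\mathcal G$, $\mathcal G_{11}$ and $\mathcal G_{22}$ do not vanish in this region. This proves (ii).

On the edge, $q>M$, and $1/K$ is negative and strictly increasing in $q$. By Eq.(\ref{form}), $\mathcal G$ is the sum of $\mathrm{diag}(1/\sigma_j)$ and a negative definite matrix, and $d\mathcal G/dq$ is positive definite. So each eigenvalue of $\mathcal G$ vanishes at most once, and is positive afterwards. The number of positive eigenvalues cannot exceed the number of finite $\sigma_j$, and this bounds the number of zeros. Also, $g(0)$ increases from $-\infty$ to $0$. Hence $\mathcal G_{jj}$ has one zero if $\sigma_j$ is finite, and none otherwise. These zeros are poles of $\Delta$, because $g(L)<0$. This proves (iii).

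The positions of the poles do not depend on $L$. We surround them by small fixed circles in the complex $t$ plane. On these circles $\re q$ and $\re Q$ are positive, so $R$ and $\partial_LR$ decay exponentially as $L\to\infty$. By Rouch\'e's theorem, for large $L$ the circles contain as many zeros of $\Delta$ as poles. These zeros are real, by (ii) and complex conjugation, and by (iii) there are no others on the edge. Therefore
\be
E_d^{\rm edge}=-\frac1{2\pi i}\oint J_d'(t)\ln(1-R)\,dt ,
\ee
which shows that $E_d^{\rm edge}$ and its derivative with respect to $L$ decay exponentially.

\end{document}
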